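\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\noi}{\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{{\cal F}}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}{\vrule width6pt height6pt depth0pt}\par}
\newenvironment{proofof}[1]{\begin{trivlist}\item {\bf Proof of #1.}\quad}{\qed\end{trivlist}}

\begin{document}

\title{\bf LONG BROWNIAN BRIDGES CONDITIONED ON THEIR ONE-SIDED MAXIMUM:
A PROOF BY THE PRODUCT RULE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noi {\bf Abstract.} Roynette, Vallois and Yor showed that Brownian motion,
conditioned on its position $X_t=a$ and its maximum $S_t=y$, converges as
$t\to\infty$ to an explicit mixture of the laws $Q_0^{(z)}$ of a Brownian motion
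run up to level $z$ and continued by a downward three-dimensional Bessel process.
We give a short, self-contained proof. Up to normalization, the mixture is the
derivative in $y$ of the product $(y-a)\int_0^yQ_0^{(z)}dz$, and the reflection
principle allows us to take this derivative before letting $t\to\infty$. No
penalization theorem or path decomposition is assumed. The convergence is obtained
in total variation on bounded time intervals, with an explicit bound.

\bigskip

\noi {\bf Key words and phrases}: Brownian bridge, one-sided maximum,
penalization, reflection principle, three-dimensional Bessel process.

\smallskip

\noi {\bf AMS subject classifications}: 60 B 10, 60 G 17, 60 J 60, 60 J 65.

\section{Introduction}\label{int}

\noi {\bf 1.1} We work on $\Omega={\cal C}(\R_+,\R)$, with coordinate process
$(X_t)$, natural filtration $(\F_t)$ and running maximum $S_t=\max_{s\le t}X_s$.
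Under $P_0$, the process $(X_t)$ is a Brownian motion started at $0$, and
$P_0(\,\cdot\,|X_t=a)$ is the usual Brownian bridge. We write $Q[F]$ for the
integral of $F$ against a measure $Q$, and ${\cal C}_u$ for the set of bounded
continuous functions of the path $(X_s;\,s\le u)$.

Let $B$ and $W$ be independent Brownian motions started at the origin, in $\R$ and
$\R^3$ respectively, and let $T_z$ be the first time $B$ hits $z$. For $z\ge0$,
define $Q_0^{(z)}$ as the law of
\begin{equation}\label{Qz}
 Y^z_s:=B_{s\wedge T_z}-|W_{(s-T_z)_+}|,\qquad s\ge0 .
\end{equation}
This process is a Brownian motion until it reaches $z$. Afterwards it equals $z$
minus an independent three-dimensional Bessel process started at $0$.

The law of $(X_t,S_t)$ has support $\Delta:=\{(a,y);\ y\ge a_+\}$. We are
concerned with
$$
 Q_{0,t}^{a,y}(\Gamma_u):=P_0(\Gamma_u\,|\,X_t=a,\ S_t=y),\qquad
 (a,y)\in\Delta,\quad \Gamma_u\in\F_u,\quad u<t .
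$$
To give this a meaning at every point, we take the version which is weakly
continuous in $(a,y)$. There is at most one, and Section \ref{bri} constructs it.

\medskip

\noi {\bf 1.2} The penalization of Brownian motion by a function of $S_t$ was
studied by Roynette, Vallois and Yor in \cite{RVY2}. The central result of their
sequel \cite{RVY3} is Theorem 1.3 of that paper, which we state here with
uniformity in $\Gamma_u$.

\begin{theo}\label{main} Let $(a,y)\in\Delta$ and $u\ge0$. Then
\begin{equation}\label{conv}
 \lim_{t\to\infty}\ \sup_{\Gamma_u\in\F_u}
 \big|Q_{0,t}^{a,y}(\Gamma_u)-Q_0^{a,y}(\Gamma_u)\big|=0,
\end{equation}
where the probability $Q_0^{a,y}$ is given by
\begin{equation}\label{mix}
 (2y-a)\,Q_0^{a,y}=(y-a)\,Q_0^{(y)}+\int_0^yQ_0^{(z)}\,dz
\end{equation}
if $(a,y)\ne(0,0)$, and $Q_0^{0,0}=Q_0^{(0)}$.
\end{theo}

\noi The only earlier proof we know of is the original one, which has three
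stages. First, $Q_{0,t}^{a,y}$ is split according to whether or not the maximum
is reached before time $u$, and the limit of each part is computed; one part
involves a further conditioning on $S_u=y$. Secondly, a separate limit theorem is
proved for the conditioning on $S_t=y$ alone. Thirdly, these limits are expressed
through the laws $Q_0^{(z)}$ by means of the path decomposition of penalized
Brownian motion. That decomposition is imported from \cite{RVY2}, where it is
established by enlargement of filtrations, and again by a disintegration argument.

\medskip

\noi {\bf 1.3} Our proof replaces these stages by a differentiation in $y$. It
rests on the observation that the right-hand side of (\ref{mix}) is
\begin{equation}\label{leib}
 \frac{\partial}{\partial y}\Big\{(y-a)\int_0^yQ_0^{(z)}\,dz\Big\}.
\end{equation}
The expression in braces describes a long bridge on the event $\{S_t<y\}$. This
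event has positive probability and is handled by the reflection principle. The
derivative turns $\{S_t<y\}$ into $\{S_t=y\}$, and the product rule yields the two
terms of (\ref{mix}). We differentiate at fixed $t$, so no limit has to be
exchanged with a derivative.

Apart from elementary properties of Brownian motion, such as the strong Markov
property, we use two textbook facts (see \cite{RY}, Chapters III and VI). Put
$p_t(w)=(2\pi t)^{-1/2}e^{-w^2/2t}$ and
$$
 N_u^y:=(y-X_u)\,1_{\{S_u<y\}},\qquad y\ge0 .
$$
\begin{itemize}
\item[(R)] {\it Reflection principle.} If $x<y$ and $a<y$, a Brownian bridge of
length $t$ from $x$ to $a$ stays below $y$ with probability
$1-p_t(2y-a-x)/p_t(a-x)$.
\item[(H)] {\it The Bessel process as an $h$-transform.} If $x>0$ and $R$ is a
three-dimensional Bessel process started at $x$, then on $\F_u$ the law of $x-R$
has density $N_u^x/x$ with respect to $P_0$.
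\end{itemize}

\noi {\bf 1.4} The limits for penalized bridges and for weights $f(X_t,S_t)$
(Theorems 1.5 and 1.6 of \cite{RVY3}) follow by integration, as they do in that
paper. For a probability density $\varphi$ on $\R_+$, we put
$Q_0^\varphi:=\int_0^\infty\varphi(z)Q_0^{(z)}dz$.

\begin{theo}\label{pen} Let $u\ge0$ and $\Gamma_u\in\F_u$.
\begin{enumerate}
\item Let $a\in\R$, and let $\varphi\ge0$ be Borel with
$m:=\int_{a_+}^\infty(2y-a)\varphi(y)dy\in\,]0,\infty[$. Then
$$
 \lim_{t\to\infty}\frac{E_0[1_{\Gamma_u}\varphi(S_t)|X_t=a]}{E_0[\varphi(S_t)|X_t=a]}
 =\frac1m\int_{a_+}^\infty(2y-a)\varphi(y)Q_0^{a,y}(\Gamma_u)\,dy
 =Q_0^{\psi}(\Gamma_u),
$$
where $m\,\psi(z)=(z-a)\varphi(z)1_{\{z>a_+\}}+\int_{z\vee a_+}^\infty\varphi(y)dy$.
\item Let $f\ge0$ be Borel with
$m:=\iint_\Delta(2y-a)f(a,y)\,da\,dy\in\,]0,\infty[$. Then
$$
 \lim_{t\to\infty}\frac{E_0[1_{\Gamma_u}f(X_t,S_t)]}{E_0[f(X_t,S_t)]}
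 =\frac1m\iint_\Delta(2y-a)f(a,y)Q_0^{a,y}(\Gamma_u)\,da\,dy
 =Q_0^{\psi}(\Gamma_u),
$$
where $m\,\psi(z)=\int_{-\infty}^z(z-a)f(a,z)da
+\int_\R da\int_{z\vee a_+}^\infty f(a,y)dy$.
\end{enumerate}
\end{theo}

\noi The proof of Theorem \ref{main} also gives a bound which is not in
\cite{RVY3}.

\begin{prop}\label{rate} For $(a,y)\in\Delta\setminus\{(0,0)\}$ and $0\le u<t$,
$$
 \sup_{\Gamma_u\in\F_u}\big|Q_{0,t}^{a,y}(\Gamma_u)-Q_0^{a,y}(\Gamma_u)\big|
 \le\frac{3(2y-a)^2+9u}{t-u}.
$$
\end{prop}

\noi Sections \ref{wil} and \ref{bri} contain the whole proof of Theorem
\ref{main}. Theorem \ref{pen} and Proposition \ref{rate} are proved in Section
\ref{con}, and Section \ref{dis} discusses related results.

\section{The laws $Q_0^{(z)}$ as derivatives}\label{wil}

\noi In view of (H), the next lemma is Williams' decomposition of the
three-dimensional Bessel process at its minimum \cite{Wi}. Rather than quote it,
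we prove it by computing a difference quotient.

\begin{lemma}\label{lwil} For $y\ge0$, $u\ge0$ and any bounded $\F_u$-measurable
$F$,
\begin{equation}\label{W}
 E_0[F\,N_u^y]=\int_0^yQ_0^{(z)}[F]\,dz .
\end{equation}
\end{lemma}

\begin{proofof}{Lemma \ref{lwil}} Fix a unit vector ${\bf e}\in\R^3$. For
$0\le z\le y$, put
$$
 Y_s^{z,y}:=B_{s\wedge T_z}+(y-z)-\big|(y-z){\bf e}+W_{(s-T_z)_+}\big| .
$$
This process follows $B$ until $T_z$, and then equals $y$ minus an independent
three-dimensional Bessel process started at $y-z$. Suppose $z<y$. By the strong
Markov property at $T_z$, and (H) with $x=y-z$, its law has on $\F_u$ the
$P_0$-density
$$
 1_{\{S_u<z\}}+\frac{y-X_u}{y-z}\,1_{\{z\le S_u<y\}}=\frac{N_u^y-N_u^z}{y-z}.
$$
Hence, for $F\in{\cal C}_u$,
\begin{equation}\label{quot}
 \frac{E_0[FN_u^y]-E_0[FN_u^z]}{y-z}=E\big[F(Y^{z,y})\big].
\end{equation}
For each fixed $x\ge0$, the map $z\mapsto T_z$ is a.s. continuous at $x$. So,
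almost surely,
\begin{equation}\label{cont}
 Y^{z,y}\to Y^{x,x}=Y^x\ \mbox{ locally uniformly, as } z,y\to x
 \mbox{ with } z\le y .
\end{equation}
By (\ref{quot}) and (\ref{cont}), the function $x\mapsto E_0[FN_u^x]$ has the
continuous derivative $Q_0^{(x)}[F]$. It vanishes at $0$, so (\ref{W}) holds for
$F\in{\cal C}_u$. The monotone class theorem gives the general case.
\end{proofof}

\section{Proof of Theorem \ref{main}}\label{bri}

\noi Fix $0\le u<t$ and put $\tau=t-u$. The odd function
$g_\tau(w):=we^{-w^2/2\tau}$ satisfies
$$
 -2p_\tau'=\sqrt{\frac{2}{\pi\tau^3}}\;g_\tau,\qquad
 g_\tau'(w)=\Big(1-\frac{w^2}{\tau}\Big)e^{-w^2/2\tau}\in[-1,1].
$$
Introduce the random variables
\begin{align*}
 K&:=\frac12\int_{-1}^1g_\tau\big(y-a+v(y-X_u)\big)\,dv,\\
 L&:=\frac{\partial K}{\partial y}
   =\frac12\int_{-1}^1(1+v)\,g'_\tau\big(y-a+v(y-X_u)\big)\,dv .
\end{align*}
Since $g_\tau$ is odd, $K$ vanishes for $a=y$. Therefore
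$$
 K=(y-a)A,\qquad
 A:=\frac12\int_{-1}^1dv\int_0^1g'_\tau\big(\theta(y-a)+v(y-X_u)\big)\,d\theta .
$$
Both $A$ and $L$ are averages of values of $g'_\tau$. They are continuous in
$(a,y,X_u)$, and
\begin{equation}\label{AL}
 |A|\le1,\qquad |L|\le1,\qquad A\to1\ \mbox{ and }\ L\to1\
 \mbox{ on every path, as } t\to\infty .
\end{equation}
The following lemma is the form taken by (\ref{leib}) at a finite time.

\begin{lemma}\label{lbri} For $(a,y)\in\Delta\setminus\{(0,0)\}$ and any bounded
$\F_u$-measurable $F$,
\begin{equation}\label{exact}
 Q_{0,t}^{a,y}[F]=\frac{(t/\tau)^{3/2}}{g_t(2y-a)}
 \Big\{(y-a)\,Q_0^{(y)}[FA]+\int_0^yQ_0^{(z)}[FL]\,dz\Big\}.
\end{equation}
More precisely, the right-hand side is a probability, weakly continuous in
$(a,y)$, and for every $a$ it is a version of the law of the bridge
$P_0(\,\cdot\,|X_t=a)$ on $\F_u$ given $S_t=y$.
\end{lemma}

\begin{proofof}{Lemma \ref{lbri}} It suffices to consider $F\in{\cal C}_u$. By
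(\ref{cont}) and bounded convergence, $Q_0^{(z)}[FA]$ and $Q_0^{(z)}[FL]$ are then
continuous in $(a,y,z)$.

Let $y>a_+$. We use in turn the Markov property of the bridge at time $u$ together
with (R), the substitution $w=y-a+v(y-X_u)$ in the integral of $-p_\tau'(w)$ from
$X_u-a$ to $2y-a-X_u$, and Lemma \ref{lwil}:
\begin{align*}
 p_t(a)\,E_0\big[F1_{\{S_t<y\}}\big|X_t=a\big]
 &=E_0\Big[F1_{\{S_u<y\}}\big(p_\tau(X_u-a)-p_\tau(2y-a-X_u)\big)\Big]\\
 &=\sqrt{\frac{2}{\pi\tau^3}}\;E_0\big[FK\,N_u^y\big]
  =\sqrt{\frac{2}{\pi\tau^3}}\int_0^yQ_0^{(z)}[FK]\,dz .
\end{align*}
By Leibniz's rule, the last expression has the continuous $y$-derivative
\begin{equation}\label{num}
 \sqrt{\frac{2}{\pi\tau^3}}\,\Big\{Q_0^{(y)}[FK]+\int_0^yQ_0^{(z)}[FL]\,dz\Big\}.
\end{equation}
For $F=1$, the left-hand side is $p_t(a)-p_t(2y-a)$ by (R). Thus $S_t>a_+$ a.s.
under the bridge, and
\begin{equation}\label{den}
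 p_t(a)\,P_0(S_t\in dy\,|X_t=a)=\sqrt{\frac{2}{\pi t^3}}\;g_t(2y-a)\,dy,
 \qquad y>a_+ .
\end{equation}
The conditional expectation of $F$ given $S_t=y$ is the quotient of (\ref{num}) by
the density in (\ref{den}), and this quotient is (\ref{exact}). It equals $1$ for
$F=1$. It is non-negative for $F\ge0$, because (\ref{num}) is then the derivative
of a non-decreasing function. Both properties extend to $y=a_+$ by continuity.
\end{proofof}

\begin{proofof}{Theorem \ref{main}} 1) Let $(a,y)\ne(0,0)$. For $|F|\le1$, the
expression in braces in (\ref{exact}) differs from $(2y-a)Q_0^{a,y}[F]$ by at most
\begin{equation}\label{err}
 (y-a)\,Q_0^{(y)}\big[|A-1|\big]+\int_0^yQ_0^{(z)}\big[|L-1|\big]\,dz .
\end{equation}
This tends to $0$ by (\ref{AL}) and bounded convergence. The factor in front of
the braces tends to $1/(2y-a)$, and (\ref{conv}) follows.

\smallskip

\noi 2) There remains the corner of $\Delta$. At $a=y=0$, since $g'_\tau$ is even,
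$$
 A=L=\frac12\int_{-1}^1g_\tau'(vX_u)\,dv=e^{-X_u^2/2\tau}.
$$
The weights $y-a$ and $1_{[0,y]}(z)dz$ in (\ref{exact}) have total mass $2y-a$,
and $g_t(r)\sim r$ as $r\to0$. So (\ref{exact}) extends continuously to the
origin, with
$$
 Q_{0,t}^{0,0}[F]=(t/\tau)^{3/2}\,Q_0^{(0)}\big[Fe^{-X_u^2/2\tau}\big].
$$
Bounded convergence gives (\ref{conv}) again.
\end{proofof}

\section{Proof of Theorem \ref{pen} and of Proposition \ref{rate}}\label{con}

\begin{proofof}{Theorem \ref{pen}} By Lemma \ref{lbri} and (\ref{den}), the ratio
in point 1 equals
$$
 \frac{\int_{a_+}^\infty g_t(2y-a)\varphi(y)\,Q_{0,t}^{a,y}(\Gamma_u)\,dy}
      {\int_{a_+}^\infty g_t(2y-a)\varphi(y)\,dy}.
$$
The ratio in point 2 has the same form, with $f(a,y)\,da\,dy$ on $\Delta$ in place
of $\varphi(y)dy$. For $r\ge0$, $g_t(r)$ increases to $r$ as $t\to\infty$. So in
both cases Theorem \ref{main} and dominated convergence give the first expression
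of the limit. Inserting (\ref{mix}) and applying Fubini's theorem gives the second.
\end{proofof}

\begin{rem}\label{AY}{\rm In \cite{RVY2,RVY3}, $Q_0^\varphi$ is described by its
density on $\F_u$, the Az\'ema--Yor martingale \cite{AY}. Lemma \ref{lwil} shows
that the two descriptions agree. Indeed, for Borel $\varphi\ge0$ and bounded
$\F_u$-measurable $F\ge0$,
$$
 \int_0^\infty\varphi(z)Q_0^{(z)}[F]\,dz
 =E_0\Big[F\Big(\varphi(S_u)(S_u-X_u)+\int_{S_u}^\infty\varphi(z)dz\Big)\Big].
$$
Each side is the integral of $\varphi$ against a measure on $\R_+$, and (\ref{W})
says that the two measures give the same finite mass to every interval $[0,y[$.}
\end{rem}

\begin{proofof}{Proposition \ref{rate}} Put $r=2y-a$, and note that
$0\le1-g_\tau'(w)\le3w^2/(2\tau)$. Under $Q_0^{(z)}$ with $z\le y$ we have
$X_u\le y$, so all the arguments of $g'_\tau$ in $A$ and $L$ have modulus at most
$r-X_u$. Hence $|A-1|$ and $|L-1|$ are at most $3(r^2+X_u^2)/\tau$. The product
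$B_{u\wedge T_z}|W_{(u-T_z)_+}|$ is non-negative, so (\ref{Qz}) gives
$$
 Q_0^{(z)}[X_u^2]\le E[u\wedge T_z]+3E[(u-T_z)_+]\le3u .
$$
Thus (\ref{err}) is at most $r\varepsilon$, where $\varepsilon=(3r^2+9u)/\tau$.
With $\lambda=(\tau/t)^{3/2}g_t(r)/r$, this means that
$$
 \big|\lambda\,Q_{0,t}^{a,y}[F]-Q_0^{a,y}[F]\big|\le\varepsilon
 \qquad\mbox{whenever } |F|\le1 .
$$
The choice $F=1$ gives $|\lambda-1|\le\varepsilon$, and therefore
$|Q_{0,t}^{a,y}[F]-Q_0^{a,y}[F]|\le2\varepsilon$. Now take $F=2\cdot1_{\Gamma_u}-1$.
\end{proofof}

\section{Further discussion}\label{dis}

\noi {\bf 5.1} Theorems 1.1 and 1.2 of \cite{RVY3}, which involve $S_t$ alone, are
ingredients of the original proof. We have not used them, and their limit
statements follow from the same differentiation. Put
$\widetilde K=\int_0^1e^{-v^2(y-X_u)^2/2\tau}dv$, and recall that $S_\tau$ has the
law of $|X_\tau|$. For $F\in{\cal C}_u$, the Markov property and Lemma \ref{lwil}
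give
$$
 E_0\big[F1_{\{S_t<y\}}\big]=\sqrt{\frac2{\pi\tau}}\;E_0\big[F\widetilde KN_u^y\big]
 =\sqrt{\frac2{\pi\tau}}\int_0^yQ_0^{(z)}[F\widetilde K]\,dz .
$$
Differentiating in $y$ and dividing by the density of $S_t$, we find
$$
 E_0[F|S_t=y]=\sqrt{\frac t\tau}\;e^{y^2/2t}
 \Big\{Q_0^{(y)}[F\widetilde K]+\int_0^yQ_0^{(z)}[F\,\partial_y\widetilde K]\,dz\Big\},
$$
and this extends to bounded $\F_u$-measurable $F$. Here $0\le\widetilde K\le1$,
$\widetilde K\to1$ and $|\partial_y\widetilde K|\le\tau^{-1/2}$. So
$E_0[F|S_t=y]\to Q_0^{(y)}[F]$. If $\varphi$ is a probability density, integration
against $\varphi(y)e^{-y^2/2t}dy$ then gives
$E_0[F\varphi(S_t)]/E_0[\varphi(S_t)]\to Q_0^\varphi[F]$.

\medskip

\noi {\bf 5.2} We end with the relation to earlier work.
\begin{itemize}
\item Theorems \ref{main} and \ref{pen} are due to Roynette, Vallois and Yor
\cite{RVY3}, whose proof also applies the Markov property at time $u$. The
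contribution of this note is the reading (\ref{leib}) of their formula, and the
proof through the exact identity (\ref{exact}).
\item Lemma \ref{lwil} is due to Williams \cite{Wi}. For other proofs, see
\cite{RY}, Chapter VI, and Bruss and Yor \cite{BY}, who use enlargement of
filtrations; Chaumont \cite{Ch} treats L\'evy processes. Confining an extremum to a
small interval, as (\ref{quot}) implicitly does, is a classical device, and we
claim no novelty for it. Pitman and Yor \cite{PY} decompose diffusion bridges of
fixed length at their maximum.
\item Integrating the laws $Q_0^{(z)}$ against Lebesgue measure is in the spirit of
the $\sigma$-finite measures of Najnudel, Roynette and Yor \cite{NRY}. Later work
on penalization by the maximum includes scaling limits \cite{Pa} and extensions to
L\'evy processes \cite{Ta}.
\item The paper \cite{RVY3} also contains separate results on general exponential
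weights and on asymptotic expansions (Theorems 1.7 and 1.9). They are not treated
here.
\end{itemize}

\end{document}
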